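\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\g}{\mathfrak}
\newcommand{\0}{{\boldsymbol 0}}
\newcommand{\1}{{\boldsymbol 1}}
\newcommand{\ii}{{\boldsymbol i}}
\newcommand{\R}{\mathbb R}
\newcommand{\IC}{\mathcal I}
\newcommand{\JC}{\mathcal J}
\newcommand{\LC}{\mathcal L}
\newcommand{\PC}{\mathcal P}
\newcommand{\EC}{\mathcal E}
\newcommand{\Em}{\mathcal E^{-}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]

\title[Localization without positivity conditions]{The Localization Formula in Supergeometry without Positivity Conditions}
\author{Claude}
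\date{Autonomous unpublished manuscript}
\keywords{58A50, 58C50, 55N91, 17B70}

\begin{document}

\begin{abstract}
Lavaud extended the Berline--Vergne localization formula to actions of Lie supergroups. He assumed a relatively compact one-parameter subgroup, invariant metrics, an invariant superconnection on the normal bundle, and two sign conditions. We prove that an invariant Euclidean structure on the supermanifold is enough by itself, even for forms with generalized coefficients.

For an elliptic element and an arbitrary action, we prove the formula with an exact remainder. No invariant structure and no remainder are needed if the centralizer has a compact underlying group and a purely even Cartan subalgebra. Two counterexamples show that the formula without remainder is false in general, even when the normal bundle satisfies all of Lavaud's conditions. They also give a converse to the last result.
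\end{abstract}

\maketitle

This article studies which hypotheses are needed for the localization formula of Berline and Vergne \cite{BV83} to hold on a supermanifold.

Consider a Lie supergroup $G=(G_\0,\g g)$, a globally oriented $G$-supermanifold $M$, and a closed integrable equivariant form $\alpha$ on $M$. Fix $X\in\g g_\0$, with centralizers $G(X)$ and $\g g(X)$. Write $j:M(X)\to M$ for the inclusion of its zeroes, and $N$ for their normal bundle, of rank $(k,l)$. We call $X$ \emph{elliptic} if $\exp(\R X)$ is relatively compact. The main theorem of Lavaud's article \cite[Theorem 9.2]{Lav04} is the equality
\begin{equation}\label{eq:Lav}
\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}\frac{j^*\alpha(Z)}{\EC_{\g g}(Z)}
\end{equation}
for $Z$ near $X$ in the supermanifold $\g g(X)$. There $X$ is elliptic, $\alpha$ has smooth coefficients, $M$ has an invariant weak Euclidean structure $Q$, and $N$ has an invariant Euclidean structure $Q'$. Moreover $N$ must carry an invariant superconnection whose curvature satisfies a sign condition $(*)$ and whose moment satisfies a positivity condition $(**)$. These are used to build a Thom form, of which the Euler form $\EC_{\g g}$ is the restriction.

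\bigskip

We construct the inverse of the Euler form directly, as a Gaussian integral $\Em$ over the fibres of $N$. The formula then reads
\begin{equation}\label{eq:main}
\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}\Em(Z)\,j^*\alpha(Z).
\end{equation}
Our results are the following.
\begin{enumerate}
\item[(A)] If $M$ has a $G(X)$-invariant Euclidean structure, \eqref{eq:main} holds for \emph{every} $X\in\g g_\0$, on an explicit open convex cone containing $X$, and $\alpha$ may have generalized coefficients. For elliptic $X$, an invariant weak Euclidean structure which is non-degenerate on $N$ suffices. No connection is assumed, and neither $(*)$ nor $(**)$ (Theorems \ref{th:inv} and \ref{th:all}).
\item[(B)] For elliptic $X$ and an arbitrary action, \eqref{eq:main} holds with an explicit remainder (Theorem \ref{th:rem}).
\item[(C)] If $G_\0(X)$ is compact and its maximal torus fixes no non-zero vector of $\g g(X)_\1$, the formula holds without remainder for \emph{every} action (Theorem \ref{th:cartan}). This covers all $X$ when $G=U(p|q)$.
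\item[(D)] No such formula holds for all actions of $S^1\times\R$, or of $S^1\times\R^{(0,1)}$ (Proposition \ref{pr:counter}). As a result, the condition in (C) is also necessary when $\g g(X)$ is nilpotent and some character of $G(X)$ is non-trivial on $X$ (Theorem \ref{th:conv}).
\end{enumerate}

Result (A) contains Lavaud's theorem in the case where $Q'$ is induced by $Q$. His statement allows $Q'$ to be unrelated to $Q$. In that generality it is not correct, since the examples in (D) satisfy all its hypotheses.

\bigskip

The other closest results are the theorem of Schwarz and Zaboronsky \cite{SZ97}, its extension to non-isolated zeroes by Zakharevich \cite{Zak17}, and its extension to CS manifolds by Serganova and Vaintrob \cite{SV22}. They concern one odd vector field whose square comes from a compact torus. Support conditions aside, this corresponds to a single elliptic $Z\in\g g_\0$. The points $Z$ at issue here are non-elliptic or have odd components, and (D) shows that they behave differently.

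\bigskip

The deformation by the exponential of an exact form and the rescaling are classical \cite{Bis86,BGV92}, and are used in \cite{Lav04}. Oscillating deformations appear in \cite{SZ97,Zak17}, and integration over the deformation parameter in \cite{Par00}. The Gaussian integral we use is the superPfaffian of \cite{Lav06}, taken on $N$ instead of $\Pi N$. The reduction to $\g g_\0$ in (C) is Berezin's block diagonalization of supermatrices \cite{Ber87}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Prerequisites}

The conventions are those of \cite{Lav04}. Only the identity component of $G(X)$ enters \eqref{eq:main}. So, until section \ref{sec:conv}, \emph{$G$ is connected and $X$ is central in $\g g$}.

\subsection{Forms}
A form on $M$ is a complex valued function on $\widehat M=\Pi TM$. In coordinates $(x,\xi)$ it is a polynomial in the odd variables $dx,\xi$. The coefficients, which are smooth functions of $(x,d\xi)$, are its \emph{components}, and the constant term is its \emph{body}. A $1$-form is a real odd form which is linear in the differentials.

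A form is \emph{integrable} if it has compact support in $M_\0$ and all derivatives of its components decrease rapidly in $d\xi$. It is \emph{tempered} if each of these derivatives has polynomial growth in $d\xi$. Both estimates are locally uniform in $x$. A global orientation of $M$ is an orientation of $(\widehat M)_\0$, and $\int_M$ is the Berezin integral over $(x,\xi,dx,d\xi)$.

The letter $Z$ denotes a point of $\g g$ with values in a near superalgebra $\PC$, for instance a Grassmann algebra. Thus $Z_M$ is an even vector field with coefficients in $\PC$. With $d_Z=d-\ii\iota(Z)$ we have
\begin{equation}\label{eq:stokes}
d_Z^2=-\ii\LC(Z),\qquad \int_M d_Z\gamma=0\quad\text{for $\gamma$ integrable.}
\end{equation}

An equivariant form on an invariant open set $U\subset\g g_\0$ is a $G$-invariant form-valued function $Z\mapsto\alpha(Z)$, smooth or generalized, on the open subsupermanifold of $\g g$ over $U$. It is closed if $d_Z\alpha(Z)=0$. It is integrable if its values are integrable forms supported in a fixed compact set; the smallest such set is $\Supp(\alpha)$.

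In the generalized case each component $a$, the odd coordinates of $\g g$ being also expanded, has the following property. For every derivative $D$ in $(x,d\xi)$, every $r$, and test functions $\varphi$ supported in a given compact subset of $U$, there are $C$ and $m$ with
\begin{equation}\label{eq:gen}
\Big|\int_{\g g_\0} Da(Z,x,d\xi)\,\varphi(Z)\,dZ\Big|\le C\,\|\varphi\|_{C^m}(1+|d\xi|)^{-r}.
\end{equation}
Such a form can be multiplied by a smooth family of tempered forms whose orders of growth do not increase under differentiation in $Z$. The families used in sections \ref{sec:limit} and \ref{sec:rem} are of this kind.

\subsection{Euclidean structures}
A \emph{weak Euclidean structure} on a supervector bundle is an even supersymmetric bilinear form which is positive definite on the even part of each fibre. It is \emph{Euclidean} if it is also non-degenerate. The odd parts of the fibres are then ordinary symplectic spaces. A (weak) Euclidean structure on $M$ is one on $TM$. It induces a Riemannian metric $\langle\,,\rangle$ on $M_\0$.

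\subsection{Zeroes}
Let $\IC$ be the ideal generated by the functions $X_Mf$. It is stable under $G$. Suppose that it defines a subsupermanifold $S=M(X)$. Then $A=-\LC(X)$ is an endomorphism of $TM|_S$ which vanishes on $TS$. The zeroes are \emph{non-degenerate} if $A$ induces an automorphism of $N=TM|_S/TS$. In that case
\begin{equation}\label{eq:split}
TM|_S=TS\oplus\im A,
\end{equation}
and we identify $N$ with $\im A$. If the rank of $N$ varies, our formulas are to be read as sums over the components of $S$.

The zeroes of an elliptic $X$ are non-degenerate. Indeed, averaging over the torus $\overline{\exp(\R X)}$ gives coordinates near each zero in which this torus acts linearly.

\section{Inverse Euler form}\label{sec:euler}

Let $N\to S$ be a globally oriented $G$-equivariant supervector bundle of rank $(k,l)$, with $l$ even. Let $\omega$ be a symplectic form on $N$, that is, an even non-degenerate superantisymmetric form. Then $k$ is even. Let $\nabla$ be a connection preserving $\omega$. We do not assume yet that $\omega$ and $\nabla$ are invariant. Put
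\[
\mu(Z)=\LC^N(Z)-\nabla_{Z_S},\qquad F_{\g g}(Z)=\nabla^2+\ii\mu(Z).
\]
Let $y$ be the tautological section over the total space of $N$, and put
\[
\psi=\nabla y,\qquad \lambda_N=\tfrac12\,\omega(y,\psi).
\]
Since $y$ is invariant, $\iota(Z)\psi=-\mu(Z)y$. Hence
\begin{equation}\label{eq:dlN}
d_Z\lambda_N=\tfrac12\,\omega(\psi,\psi)+\tfrac12\,\omega\big(y,F_{\g g}(Z)y\big).
\end{equation}
We say that $Z$ is \emph{positive} at $p\in S_\0$ if the body of $-\omega(y,\mu(Z)y)$ is positive definite on $(N_p)_\0$. This condition does not involve $(N_p)_\1$.

\begin{defi}
Where $Z$ is positive, the inverse Euler form is
\begin{equation}\label{eq:E}
\Em(Z)=(2\pi)^{-\frac{k+l}2}\int_{\widehat N/\widehat S}\exp(-\ii\, d_Z\lambda_N).
\end{equation}
\end{defi}

Here is the meaning of this integral. The Gram--Schmidt process gives local oriented \emph{symplectic frames}, in which $\omega$ has a constant matrix. Its even block $\omega_\0$ is standard and its odd block $\omega_\1$ is diagonal with entries $\pm1$. In such a frame $\psi=dy+\Gamma y$, where $\Gamma$ has values in the Lie superalgebra $\g{spo}$ of $\omega$. We take the components of $(y,\psi)$ as coordinates on the fibres of $\widehat N\to\widehat S$. By \eqref{eq:dlN} the integral is a product.

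The integral over $\psi$ is a constant. In the $l$ even components $v$ of $\psi$ it is a Fresnel integral, defined by inserting $e^{-\delta|v|^2}$ and letting $\delta\to0^+$. The integral over $y$ is $P(F_{\g g}(Z))$, where
\[
P(C)=\int \exp\big(-\tfrac\ii2\,\omega(y,Cy)\big)
\]
is a Berezin integral in $y$. It converges absolutely, because $\nabla^2$ is real and $Z$ is positive. On $\g{spo}\otimes\mathbb C$, $P(C)$ is a constant multiple of the superPfaffian of $\ii C$ \cite{Lav06}. A change of oriented symplectic frame has Berezinian $1$, so $\Em$ is well defined. Differentiation under the integral shows that it is tempered, with orders of growth unaffected by derivatives in $Z$.

\begin{prop}\label{pr:E}
Assume that $\omega$ and $\nabla$ are $G$-invariant. Then $\Em$ is equivariant and closed. If $F_{\g g}(Z)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in a symplectic frame, then $a$ is invertible and
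\[
\Em(Z)^2=\Ber^-\big(F_{\g g}(Z)\big):=\frac{\det(d-ca^{-1}b)}{\det a}.
\]
\end{prop}

\begin{proof}
The construction is natural, hence equivariant. The form $F_{\g g}$ now has values in $\g{spo}\otimes\mathbb C$, and the equivariant Bianchi identity reads $d_ZF_{\g g}=-[\Gamma,F_{\g g}]$. Since $\g{spo}$ preserves $\omega$ and the Berezin integral in $y$, its adjoint action annihilates $P$. Thus $d_ZP(F_{\g g})=0$.

The body of $\ii\omega_\0a$ is symmetric with positive definite real part, so $a$ is invertible. Completing the square in the even components of $y$ replaces $F_{\g g}$ by the block diagonal matrix with blocks $a$ and $d'=d-ca^{-1}b$. The integral in \eqref{eq:E} becomes a product of two Gaussian integrals and two Pfaffians. As $k$ and $l$ are even, their squares are
\[
\frac{(2\pi)^k}{\det(\ii\omega_\0a)},\qquad\frac{(2\pi)^l}{\det(\ii\omega_\1)},\qquad \det(\ii\omega_\0),\qquad\det(\ii\omega_\1d').
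\]
Their product is $(2\pi)^{k+l}\det d'/\det a$.
\end{proof}

\section{Preliminaries to the localization}

In this section the zeroes of $X$ are non-degenerate.

\subsection{Admissible structures}
\begin{defi}
A weak Euclidean structure $Q$ on $M$ is admissible if it is invariant under $X$ and non-degenerate on $N=\im A$.
\end{defi}

For such a $Q$, the endomorphism $A$ is skew, so the sum \eqref{eq:split} is orthogonal.

\begin{lemme}\label{le:exist}
Let $L\subset G_\0$ be a compact subgroup containing $\exp(\R X)$. Then there is an $L$-invariant admissible structure on $M$.
\end{lemme}

\begin{proof}
Consider the weak Euclidean structures such that $Q_p(Aa,a)>0$ for all $p\in S_\0$ and all non-zero $a\in(N_p)_\1$. They exist locally. Near a zero, take linearizing coordinates and a constant scalar product $(\,,)$ for which $A$ is skew. Then put $Q(a,b)=(a,b)$ on the even part and $Q(a,b)=(a,Ab)$ on the odd part. The conditions are pointwise, convex and stable under $L$. So we can glue by a partition of unity and average over $L$.
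\end{proof}

\subsection{A one-form and a connection}
Fix an admissible $Q$. Define a $1$-form $\lambda$ on $M$ and a symplectic form $\omega$ on $N$ by
\[
\iota(\zeta)\lambda=\tfrac12\,Q(X_M,\zeta),\qquad \omega(a,b)=Q(Aa,b),
\]
where $\zeta$ is any even vector field with coefficients in a near superalgebra. We orient the even parts of the fibres of $N$ by $\omega$, and the odd parts by $Q$. In particular $l$ is even. We orient $S$ so that, in coordinates, $\int_M$ is the integral over the normal variables followed by $\int_S$.

Let $\JC$ be the ideal of $\widehat S$ in $\widehat M$. It is generated by $\IC$ and $d\IC$, and is stable under $d$ and $\iota(Z)$. The quotient $\JC^2/\JC^3$ is the sheaf of functions on $\widehat N$ which are quadratic along the fibres of $\widehat N\to\widehat S$. This identification commutes with $d$, $\iota(Z)$ and $G$.

\begin{lemme}\label{le:conn}
The form $\lambda$ belongs to $\JC^2$. There is a unique connection $\nabla$ on $N$ preserving $\omega$ such that the class of $\lambda$ modulo $\JC^3$ is $\lambda_N=\frac12\omega(y,\nabla y)$. If $Q$ is $G$-invariant, so are $\lambda$, $\omega$ and $\nabla$.
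\end{lemme}

\begin{proof}
Choose local coordinates $(z,y)$, of both parities, such that the $y^a$ generate $\IC$ and the $\partial/\partial y^a$ restrict on $S$ to a symplectic frame of $\im A$. They are obtained from any coordinates adapted to $S$ by substitutions $y\mapsto g(z)y$ and $z\mapsto z+c(z)y$. Then $X_M\equiv Ay$ modulo $\IC^2$. Since \eqref{eq:split} is orthogonal, $\lambda-\frac12\omega(y,dy)$ has its coefficients in $\IC^2$.

Modulo $\JC^3$, this difference is a quadratic form in $y$ whose coefficients are linear in $dz$. The map $C\mapsto\omega(y,Cy)$ is an isomorphism from $\g{spo}$ onto the quadratic forms. So the difference is $\frac12\omega(y,\Gamma y)$ for a unique $\g{spo}$-valued $\Gamma$, and we put $\nabla=d+\Gamma$. By uniqueness these local connections glue, and inherit the symmetries of $X$ and $Q$.
\end{proof}

From now on $\Em$ is the form attached to this pair $(\omega,\nabla)$.

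\subsection{The cone $O(K)$}
For $Z\in\g g_\0$, the body of $\iota(Z)\lambda$ is $h_Z=\frac12\langle X_{M_\0},Z_{M_\0}\rangle$. For a compact set $K\subset M_\0$, put
\[
O(K)=\big\{Z\in\g g_\0\ :\ h_Z\ge c\,h_X\text{ on a neighborhood of $K$, for some }c>0\big\}.
\]
Let $q$ denote the even coordinates among the $y^a$. Near $S_\0$, $h_X$ is comparable to $|q|^2$, and $h_W=O(|q|^2)$ for all $W\in\g g_\0$, because $\iota(W)\lambda\in\JC^2$. Outside $S_\0$ we have $h_X>0$. Hence $|h_W|\le C|W|\,h_X$ near $K$, and $O(K)$ is an open convex cone containing $X$.

The quadratic part of $\iota(Z)\lambda$ is $-\frac12\omega(y,\mu(Z)y)$. So each $Z\in O(K)$ is positive near $K\cap S_\0$.

\subsection{Concentration on the zeroes}\label{sec:limit}

\begin{prop}\label{pr:limit}
Let $\alpha(Z)$ be a smooth or generalized family of integrable forms, defined over $U$ and supported in $K$. Over $U\cap O(K)$ we have
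\[
\lim_{t\to+\infty}\int_Me^{-\ii t\,d_Z\lambda}\,\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_S\Em(Z)\,j^*\alpha(Z).
\]
The limit is pointwise in the smooth case and weak in the generalized case.
\end{prop}

\begin{proof}
We begin with the smooth case. By a partition of unity, we may assume that $\alpha$ is supported in a small chart on which $h_Z\ge c\,h_X$. Since $d\lambda$ is real, the body of $-\ii t\,d_Z\lambda$ has real part $-th_Z$. If the support does not meet $S_\0$, the integral is bounded by a power of $t$ times $e^{-c't}$ with $c'>0$, and tends to $0$.

\medskip
\emph{Rescaling.} Otherwise we use the coordinates $(z,y)$ of Lemma \ref{le:conn}, and the coordinates $(z,dz,y,\psi)$ on $\widehat M$, where $\psi=dy+\Gamma y$. The passage from $dy$ to $\psi$ is linear and triangular on the fibres of $\widehat M\to M$. It preserves integrability and the Berezin integral. Let $x,u,q,v$ be the even coordinates among $z,dz,y,\psi$ respectively.

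Put $t=\ep^{-2}$ with $0<\ep\le1$. The substitution $\delta_\ep:(y,\psi)\mapsto(\ep y,\ep\psi)$ involves as many even as odd variables, so it has Berezinian $1$. Our integral becomes
\[
\int e^{-\ii\Theta_\ep}\,e^{-H_\ep}\,\delta_\ep^*\alpha(Z),\qquad
\Theta_\ep=\ep^{-2}\delta_\ep^*\,d\lambda,\quad H_\ep=\ep^{-2}\delta_\ep^*\,\iota(Z)\lambda .
\]
The forms $d\lambda$ and $\iota(Z)\lambda$ lie in $\JC^2$ and are polynomial in the differentials. Hence $\Theta_\ep$ and $H_\ep$ are polynomials in $(\ep,dz,y,\psi)$ whose coefficients are smooth functions of $(z,\ep y)$. By Lemma \ref{le:conn},
\[
\Theta_0-\ii H_0=d_Z\lambda_N .
\]

The function $H_\ep$ does not involve $dz$ or $\psi$, and its body is at least $c'|q|^2$. The body of $\Theta_\ep$ is a real quadratic form in $(u,v)$. Its restriction $g_\ep$ to $u=0$ has coefficients depending on $(x,\ep q)$, and $g_0$ is constant and non-degenerate by \eqref{eq:dlN}. The chart being small, $g_\ep$ is uniformly non-degenerate. Completing the square, we write the body of $\Theta_\ep$ as
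\[
g_\ep(w)+\rho_\ep,\qquad w=v+b_\ep .
\]
Here $b_\ep$ and $\rho_\ep$ are real polynomials in $(\ep,u,q)$ with bounded smooth coefficients depending on $(x,\ep q)$, and $b_0=0$.

\medskip
\emph{Estimates.} After integration of the odd variables, the integral has the form
\begin{equation}\label{eq:osc}
\int e^{-\ii g_\ep(w)}\,a_\ep(x,u,q,w)\,dx\,du\,dq\,dw ,
\end{equation}
where $x$ stays in a compact set. The amplitude $a_\ep$ is a finite sum of products of four factors:
\begin{itemize}
\item the function $e^{-\ii\rho_\ep}$;
\item a polynomial in $(\ep,u,q,w)$ with bounded coefficients depending on $(x,\ep q)$;
\item a component of $e^{-H_\ep}$;
\item a component of $\alpha(Z)$, evaluated at $(x,u,\ep q,\ep(w-b_\ep))$.
\end{itemize}
Only the second and the fourth depend on $w$. So there are an integer $D$ and $c''>0$ such that, for every multi-index $\kappa$ and every $r$,
\begin{equation}\label{eq:est}
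|\partial_w^\kappa a_\ep|\le C_{\kappa,r}\,(1+|w|)^D(1+|u|)^{-r}e^{-c''|q|^2}\qquad(0\le\ep\le1).
\end{equation}
Moreover $\partial_w^\kappa a_\ep\to\partial_w^\kappa a_0$ pointwise, and $a_0$ does not depend on $w$.

We now integrate by parts in the usual way \cite[\S7.8]{Hor83}. The operator
\[
L_\ep=\frac{1+\ii\grad g_\ep\cdot\partial_w}{1+|\grad g_\ep|^2}
\]
fixes $e^{-\ii g_\ep}$. The coefficients of its transpose ${}^tL_\ep$, and all their derivatives in $w$, are uniformly $O((1+|w|)^{-1})$. In \eqref{eq:osc} we may replace $a_\ep$ by $({}^tL_\ep)^ma_\ep$, with $m=D+l+1$. By \eqref{eq:est} and dominated convergence, the limit is
\[
\int e^{-\ii g_0(w)}\,\big(({}^tL_0)^m1\big)\,dw\ \int a_0\,dx\,du\,dq .
\]
The same argument with the amplitude $e^{-\delta|w|^2}$ shows that the first factor is the Fresnel integral of $e^{-\ii g_0}$. Since $\delta_0^*\alpha=j^*\alpha$, the limit is the announced one, by \eqref{eq:E}.

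\medskip
\emph{Generalized coefficients.} We first integrate in $Z$ against a test function $\varphi$ with small support in $U\cap O(K)$. The form $\Theta_\ep$ does not depend on $Z$. So the only change is that the product of the last two factors becomes the value of a component of $\alpha$ on $\varphi\beta_\ep$, where $\beta_\ep$ is a component of $e^{-H_\ep}$. For each $m$, the $C^m$ norm in $Z$ of $\varphi\beta_\ep$ is at most $C_me^{-c''|q|^2}$, and $\varphi\beta_\ep\to\varphi\beta_0$ in this norm. By \eqref{eq:gen}, the estimate \eqref{eq:est} and the pointwise convergence persist. The exponential decay away from $S_\0$ persists for the same reason.
\end{proof}

\section{Localization formulas}

\subsection{The formula with remainder}\label{sec:rem}

\begin{theo}\label{th:rem}
Assume that the zeroes of $X$ are non-degenerate, and let $Q$ be an admissible structure. (For elliptic $X$ the first condition always holds and $Q$ always exists.) Let $\alpha$ be a closed integrable equivariant form on $U$, with smooth or generalized coefficients, supported in $K$. Over $U\cap O(K)$ we have
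\[
\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}\Em(Z)\,j^*\alpha(Z)+R(Z),
\]
where
\[
R(Z)=-\ii\lim_{\tau\to+\infty}\int_0^\tau t\,dt\int_M\lambda\,\big(\LC(Z)\lambda\big)\,e^{-\ii t\,d_Z\lambda}\,\alpha(Z).
\]
\end{theo}

\begin{proof}
Put $\alpha_t=e^{-\ii t\,d_Z\lambda}\alpha(Z)$ and $I(t)=\int_M\alpha_t$. The exponential is tempered, so $\alpha_t$ is integrable. By \eqref{eq:stokes}, $d_Z\alpha_t=-t\,(\LC(Z)\lambda)\,\alpha_t$. Since $\lambda$ is odd,
\[
d_Z(\lambda\alpha_t)=(d_Z\lambda)\,\alpha_t+t\,\lambda\,(\LC(Z)\lambda)\,\alpha_t .
\]
The left hand side has integral zero. Therefore
\[
I'(t)=-\ii\int_M(d_Z\lambda)\,\alpha_t=\ii t\int_M\lambda\,(\LC(Z)\lambda)\,\alpha_t .
\]
Integrate from $0$ to $\tau$ and apply Proposition \ref{pr:limit}.
\end{proof}

\subsection{The case of an invariant structure}

\begin{theo}\label{th:inv}
Assume that the zeroes of $X$ are non-degenerate, for instance that $X$ is elliptic. Assume that $M$ has a $G$-invariant weak Euclidean structure which is non-degenerate on $N$. Then $N$ has a canonical invariant connection, and $\Em$ is a closed equivariant square root of $\Ber^-(F_{\g g})$.

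Formula \eqref{eq:main} holds over $U\cap O(\Supp(\alpha))$ for every closed integrable equivariant form $\alpha$ on $U$, with smooth or generalized coefficients.
\end{theo}

\begin{proof}
Use Lemma \ref{le:conn} and Proposition \ref{pr:E}. In Theorem \ref{th:rem} we have $R=0$, because $\LC(Z)\lambda=0$.
\end{proof}

{\bf Remark:} The right hand sides of \eqref{eq:Lav} and \eqref{eq:main} agree. Indeed, let $\theta$ be an equivariant Thom form of $\pi:N\to S$ and $\EC_{\g g}=j^*\theta$. As in \cite{Lav04}, assume that $\gamma=j^*\alpha/\EC_{\g g}$ is smooth and integrable, and that $\theta\,\pi^*\gamma$ is rapidly decreasing on $\widehat N$. The preceding proofs apply to this form on $N$, with $\lambda_N$ in place of $\lambda$. Compact support along the fibres is not needed there, since $\Theta_\ep$ and $H_\ep$ do not depend on $\ep$. With the normalization of $\theta$ in \cite{Lav04}, we get
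\[
\int_S\gamma=(2\pi)^{-\frac{k+l}2}\int_N\theta\,\pi^*\gamma=\int_S\Em\,\EC_{\g g}\,\gamma=\int_S\Em\,j^*\alpha .
\]

\medskip
{\it Example:} Let $G_\0$ be a central $2$-torus with generators $X_1,X_2$, and let $\g g_\1$ have a basis $Y_1,Y_2$ with $[Y_a,Y_b]=\delta_{ab}X_a$. Let $X_1$ and $X_2$ act on $\R^{(0,2)}$ by $J$ and $-J$, where $J$ generates the rotations. Let $M=N$ be the associated bundle over $S=G_\0\backslash G\simeq\R^{(0,2)}$, and take $X=X_1$. The canonical connection splits $TM$ invariantly and so gives an invariant Euclidean structure on $M$. Thus Theorem \ref{th:inv} applies.

This connection is the only invariant superconnection, because $\g{gl}(0,2)$ and the fibre of $\widehat S\to S$ are purely even. Its curvature is a non-zero multiple of $\big((d\xi_1)^2-(d\xi_2)^2\big)J$. Condition $(*)$ requires $Q'(v,\nabla^2v)\le0$ on the odd part of the fibre, so it fails for every $Q'$.

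\subsection{Arbitrary elements}

\begin{theo}\label{th:all}
Assume that $M$ has a $G$-invariant Euclidean structure, and make no assumption on the central element $X$. Let $\alpha$ be a closed integrable equivariant form on $U$, with smooth or generalized coefficients.

Then $M(X)$ is a subsupermanifold, and its components which meet $\Supp(\alpha)$ are non-degenerate. Formula \eqref{eq:main}, with the integral taken over these components, holds over $U\cap O(\Supp(\alpha))$.
\end{theo}

\begin{proof}
Let $p\in M_\0$ be a zero of $X$. The exponential map $T_pM\to M$ of the Levi-Civita connection is an isomorphism near $0$, and it intertwines each isometry fixing $p$ with its tangent map \cite[\S4]{GW12}. So there are coordinates $(x,\xi)$, with $x$ in a ball, in which $\exp(sX)$ acts by $(x,\xi)\mapsto(R_sx,P_s\xi)$, with $R_s$ orthogonal and $P_s$ linear. In this chart $M(X)$ is a linear subspace, and the tangent action is the same at all its points. Hence $M(X)$ is a subsupermanifold, and the boundedness of the group $(P_s)$ depends only on the component of $p$.

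If $(P_s)$ is bounded, $A$ is semisimple. The component is then non-degenerate, and $Q$ is non-degenerate on the orthogonal summand $N$ of \eqref{eq:split}.

If $(P_s)$ is unbounded, we claim that $\alpha$ vanishes on the chart. Let $\beta$ be the value of $\alpha$ on a test density. As $X$ is central, $\beta$ is an integrable form invariant under $\exp(\R X)$. Let $f(x,u)$, with $u=d\xi\in\R^n$, be the vector of its components. By invariance and rapid decrease, for fixed $x$ and all $s$ and $u$,
\[
|f(x,u)|\le C(1+\|P_s\|)^n\,|f(R_sx,P_su)|\le C'\frac{(1+\|P_s\|)^n}{(1+|P_su|)^{n+1}} .
\]
Choose $s_i$ such that $\|P_{s_i}\|\to\infty$ and $P_{s_i}/\|P_{s_i}\|$ has a limit $P_\infty$, which is non-zero. For $u\notin\ker P_\infty$ the right hand side tends to $0$. These $u$ are dense, so $f=0$, as claimed.

Remove from $M$ the components of the second kind. What remains is an invariant open subsupermanifold containing $\Supp(\alpha)$, and Theorem \ref{th:inv} applies to it.
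\end{proof}

\subsection{The case of an even Cartan subalgebra}
We now assume no invariant structure on $M$. Let $G_\0$ be compact, with maximal torus $T$, and assume that $\g g_\1^T=0$. Then
\[
\g g_\0'=\{Z\in\g g_\0\ :\ \ad Z\text{ is invertible on }\g g_\1\}
\]
is the complement of the zeroes of a non-zero polynomial, so it is open and dense. By Lemma \ref{le:exist} we can choose a $G_\0$-invariant admissible structure. It defines $O(K)$ and $\Em$.

\begin{theo}\label{th:cartan}
Assume that $G_\0$ is compact and $\g g_\1^T=0$. Let $M$ be any globally oriented $G$-supermanifold, and $K\subset M_\0$ an invariant compact set. Near $K\cap S_\0$, the restriction of $\Em$ to $\g g_\0$ extends uniquely to a $G$-equivariant form $\widetilde\EC^-$ over $O(K)\cap\g g_\0'$. This form is closed and tempered.

For every smooth closed integrable equivariant form $\alpha$ on $U$ supported in $K$,
\[
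\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}\widetilde\EC^-(Z)\,j^*\alpha(Z)
\]
over $U\cap O(K)\cap\g g_\0'$. The right hand side therefore has a unique smooth extension over $U\cap O(K)$, and the equality holds there.
\end{theo}

\begin{proof}
Consider the morphism $(W,Z')\mapsto e^{\ad W}Z'$ from $\g g_\1\times\g g_\0'$ to the part of $\g g$ over $\g g_\0'$. It is the identity on the underlying manifolds, and its differential $(W,V)\mapsto[W,Z']+V$ is bijective. So it is an isomorphism. Every $\PC$-point over $\g g_\0'$ is thus uniquely of the form $Z=e^{\ad W}Z'$, with $W\in\g g_\1\otimes\PC_\1$ and $Z'\in\g g_\0\otimes\PC_\0$.

An equivariant extension must be given by
\[
\widetilde\EC^-(Z)=e^{\LC(W)}\Em(Z').
\]
This formula does define an equivariant form, because $\Em(Z')$ is $G_\0$-equivariant and $G_\PC=\exp(\g g_\1\otimes\PC_\1)\,(G_\0)_\PC$. The operator $e^{\LC(W)}$ is a finite sum. It is an algebra automorphism which preserves tempered forms and integrals, commutes with $j^*$, and conjugates $d_{Z'}$ into $d_Z$. Hence $\widetilde\EC^-$ is closed and tempered.

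Finally $\alpha(Z)=e^{\LC(W)}\alpha(Z')$. So each side of the formula takes the same value at $Z$ and at $Z'$. At $Z'$ the formula is Theorem \ref{th:inv} for the group $G_\0$.
\end{proof}

\section{Necessity of the hypotheses}

\subsection{Two counterexamples}
Let $n=4$ or $5$. Let $M=\R^{(0,n)}$, with coordinates $\xi_a$, and write $u_a=d\xi_a$ and $\partial_a=\partial/\partial\xi_a$. Put
\[
\nu=\xi_1\cdots\xi_n,\qquad\phi=\xi_1\xi_2+\xi_3\xi_4,
\]
\[
X_M=\xi_1\partial_2-\xi_2\partial_1+\xi_3\partial_4-\xi_4\partial_3,\qquad Y_M=\sum_a(\partial_a\nu)\,\partial_a .
\]
The field $Y_M$ is $SO(n)$-invariant, so it commutes with $X_M$. It has the parity of $n$ and raises degrees by $n-2$. So it is nilpotent, and $Y_M^2=0$ if $n=5$. We obtain actions of the abelian supergroups $G_4=S^1\times\R$ and $G_5=S^1\times\R^{(0,1)}$. We write $Z=sX+tY$, where $t$ has the parity of $n$.

\begin{prop}\label{pr:counter}
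There is a smooth closed integrable $G_n$-equivariant form $\alpha$ on $M$, defined for all $Z$, such that $\int_M\alpha(Z)=ct$ with $c\ne0$, and such that $j^*\alpha$ is the differential of an integrable equivariant form. For $n=4$ we even have $j^*\alpha=0$.
\end{prop}

\begin{proof}
A direct computation gives
\[
\iota(Z)|u|^2=2\,d(\nu t-s\phi).
\]
As $d|u|^2=0$, the form $|u|^2$ is invariant. The functions $\nu$ and $\phi$ are annihilated by $X_M$. They are also annihilated by $Y_M$, because $\xi_b\,\partial_a\nu=0$ for $b\neq a$. Hence
\[
\Psi(Z)=|u|^2+2\ii(\nu t-s\phi)
\]
is equivariant, and $d_Z\Psi=0$. For $f\in C_c^\infty(\R)$, the form
\[
\alpha=f(\Psi)=f(|u|^2)+2\ii(\nu t-s\phi)f'(|u|^2)-4s^2\xi_1\xi_2\xi_3\xi_4\,f''(|u|^2)
\]
is closed, equivariant and integrable. We integrate the coefficient of $\nu$ in polar coordinates. Up to a sign given by the orientation,
\begin{align*}
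\int_M\alpha&=4\pi^2s^2f(0)+2\ii\pi^2\,t\int_0^\infty f(r)\,dr&&(n=4),\\
\int_M\alpha&=4\ii\pi^2\,t\int_0^\infty f(r)\sqrt r\,dr&&(n=5).
\end{align*}
Take $f\ge0$, non-zero and supported in $[1,2]$. If $n=4$, $M(X)$ is a point and $j^*\alpha=f(0)=0$. If $n=5$, $M(X)=\R^{(0,1)}$ with the trivial action, and $j^*\alpha=f(u_5^2)=d\big(\xi_5f(u_5^2)/u_5\big)$.
\end{proof}

So \eqref{eq:main} fails near $X$, whichever closed tempered form is put in place of $\Em$.

\medskip
{\bf Remark:} These examples satisfy the hypotheses of \cite[Theorem 9.2]{Lav04} as they are stated. The form $Q=0$ is an invariant weak Euclidean structure, since $M$ is purely odd. The bundle $N$ is trivial, and $Y$ acts trivially on it because its coefficients lie in $\IC^3$. With the trivial connection and the standard symplectic form $Q'$ of the suitable sign, $(*)$ and $(**)$ hold. But the deformation built from $Q$ is trivial, and does not concentrate the integral on $M(X)$. The non-degeneracy of $Q$ on $N$ in Theorem \ref{th:inv} therefore cannot be omitted.

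\subsection{A converse}\label{sec:conv}
We no longer assume that $G$ is connected or that $X$ is central. Let $X$ be elliptic, and let $H$ be the identity component of $G(X)$, with Lie superalgebra $\g h$.

We say that $(G,X)$ \emph{localizes} if the following holds on every globally oriented $H$-supermanifold $M$: whenever $\alpha$ is a smooth closed integrable equivariant form such that $j^*\alpha$ is the differential of a smooth integrable equivariant form, $\int_M\alpha$ vanishes near $X$. Any formula of type \eqref{eq:main} with a closed tempered factor implies this property.

\begin{theo}\label{th:conv}
\begin{enumerate}
\item Assume that $\g h$ is nilpotent and that there is a morphism $\chi:H\to S^1$ with $d\chi(X)\neq0$. Then $(G,X)$ localizes if and only if $H$ is an ordinary compact torus.
\item Assume that $G_\0$ is compact, with maximal torus $T$. Then $(G\times S^1,X)$ localizes for every $X\in\g g_\0\times\R$ if and only if $\g g_\1^T=0$.
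\end{enumerate}
\end{theo}

\begin{proof}
In both cases the condition is sufficient, by \eqref{eq:stokes} and Theorem \ref{th:cartan} applied to the identity component of the centralizer. We take for $K$ an invariant compact set containing the supports of $\alpha$ and of the primitive of $j^*\alpha$.

We turn to necessity in (1). The connected nilpotent group $H_\0$ has a central torus $T'$ such that $H_\0/T'$ is simply connected. This torus acts on $\g h$ both semisimply and unipotently, hence trivially. Suppose that $H\ne T'$. The non-zero nilpotent superalgebra $\g h/\g t'$ then has a quotient of dimension $(1,0)$ or $(0,1)$. It integrates to a non-trivial morphism $\chi'$ from $H$ to $\R$ or to $\R^{(0,1)}$, and $d\chi'(X)=0$ because $X$ is elliptic.

Let $H$ act on $\R^{(0,n)}$ through $(\chi,\chi'):H\to G_n$. The zeroes of $X$ are those of Proposition \ref{pr:counter}. The pullback of the form constructed there has an exact restriction, and its integral $c\,d\chi'(Z)$ vanishes on no neighborhood of $X$.

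For necessity in (2), choose $X$ generating a dense subgroup of $T\times S^1$. Then $\g h=\g t\oplus\R\oplus\g g_\1^T$ is nilpotent, since its even part is central. Apply (1), with $\chi$ the projection onto $S^1$.
\end{proof}

We have not determined all the pairs $(G,X)$ which localize outside these cases. For a given action and form, the defect is the remainder of Theorem \ref{th:rem}.

\end{document}
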